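\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\Mtop{\mathcal{M}_{\mathrm{top}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rank}{rank}

\title{Group trisections and topological $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrams, Gay and Kirby identified smooth, closed, oriented $4$--manifolds with group trisections modulo stabilization, and asked which equivalence relation on group trisections corresponds to homeomorphism. We answer this for every fundamental group. A marking of a group trisection is a finite system of subgroups of the surface group satisfying a few algebraic conditions, and an ordinary group trisection is one whose marking is empty. We show that marked group trisections modulo three moves are in bijection with all closed, connected, oriented topological $4$--manifolds, smoothable or not, modulo orientation preserving homeomorphism. It follows that homeomorphism of triangulated closed oriented $4$--manifolds is semi-decidable.
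\end{abstract}

\maketitle

Throughout, manifolds are oriented, and homeomorphisms and diffeomorphisms preserve orientation. Let $\Sigma$ be a closed surface of genus $g$ and let
\[
S=\pi_1(\Sigma)=\langle a_1,b_1,\ldots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]\rangle .
\]
Isomorphisms of surface groups are required to preserve the fundamental class. We record a group trisection by its three kernels.

\begin{definition}[\cite{AGK}]
A \emph{$(g,k)$--trisection} of a group $G$ is a triple $T=(N_1,N_2,N_3)$ of normal subgroups of $S$ such that each $S/N_i$ is free of rank $g$, each $S/N_iN_j$ with $i\neq j$ is free of rank $k$, and $S/N_1N_2N_3\cong G$.
\end{definition}

Abrams, Gay and Kirby associate to $T$ a trisected smooth closed $4$--manifold $\cM(T)$, in such a way that connected sums correspond. \emph{Stabilization} is connected sum with the standard $(3,1)$--trisection of the trivial group. Their theorem says that $\cM$ induces a bijection from group trisections modulo isomorphism and stabilization to smooth, closed, connected $4$--manifolds modulo diffeomorphism.

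The extra structure that we need consists of splittings of $S$, which are easiest to describe by curves. A side $Q$ of an essential separating simple closed curve determines a subgroup $\pi_1(Q)\subset S$ up to conjugacy. These subgroups are the images of the subgroups $\langle a_1,b_1,\ldots,a_h,b_h\rangle$, $0<h<g$, under automorphisms of $S$. By the Dehn--Nielsen--Baer theorem, the following three definitions can be read entirely in $S$.

\begin{definition}\label{D:division}
Take a finite tree. Assign to each vertex $v$ a positive genus Heegaard splitting $H_v\cup H_v'$ of some $\#^n S^1\times S^2$, $n\geq0$, and to each edge $e$ a compact connected surface $P_e$ with one boundary circle. Form a boundary connected sum of all the $H_v$ and all the $P_e\times[0,1]$, joining $P_e\times\{0\}$ and $P_e\times\{1\}$ to the handlebodies at the two ends of $e$. Do the same with the $H_v'$, using the same discs. The two resulting handlebodies have a common boundary, which contains the curves $c_e=\partial P_e\times\{1/2\}$. The surface group, the two kernels and these curves form a \emph{standard pair}.

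A \emph{division} of $T$ is a finite set of disjoint separating curves $\{c_e\}$ such that the three tuples $(S;N_i,N_{i+1};\{c_e\})$, $i\in\Z/3$, are all isomorphic to one standard pair.
\end{definition}

By Waldhausen's theorem~\cite{Waldhausen}, standard pairs have explicit presentations. A subset of a division is a division. A division survives connected sum with any trisection at a point off the curves.

Let $Q$ be a side of a curve in a division, and put $R=\pi_1(Q)$. Define
\[
G(Q)=R\,/\,(N_1\cap R)(N_2\cap R)(N_3\cap R).
\]
Let $L_i$ be the image of $N_i\cap R$ in $H_1(R)$. Give the group
\[
\{(x_1,x_2,x_3)\in L_1\oplus L_2\oplus L_3 \mid x_1+x_2+x_3=0\}
\]
the bilinear form $(x,y)\mapsto x_1\cdot y_2$, where the dot is the intersection pairing of the surface. Let $\Lambda(Q)$ be the quotient of this group by the radical of the form.

\begin{definition}\label{D:plug}
A \emph{plug} consists of sides $Q_0\subset Q_1\subset Q_2$ of three distinct curves of a division, such that:
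\begin{itemize}
\item the homomorphisms $G(Q_0)\to G(Q_1)$ and $G(Q_1)\to G(Q_2)$ are trivial;
\item $\Lambda(Q_0)$ is even and unimodular, and $\rank\Lambda(Q_2)=\rank\Lambda(Q_0)$.
\end{itemize}
We call $Q_0$ the \emph{core} of the plug and $\Lambda(Q_0)$ its \emph{lattice}.

A \emph{marking} of $T$ consists of two finite, possibly empty, sets of plugs, called \emph{inner} and \emph{outer}, such that:
\begin{itemize}
\item their curves are distinct and together form a division;
\item the plugs within each set are disjoint;
\item every inner plug lies in the core of an outer plug, and the rank of the lattice of each outer plug is the sum of the ranks for the inner plugs that it contains.
\end{itemize}
\end{definition}

\begin{definition}\label{D:moves}
Marked trisections are \emph{equivalent} if they are related by isomorphisms and by the following moves and their inverses.
\begin{enumerate}
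\item \emph{Stabilization} at a point off the curves.
\item \emph{Summation}: connected sum, at a point in the core of an inner plug, with a trisection of the trivial group whose intersection form is even.
\item \emph{Replugging}: keep the trisection and one of the two sets of plugs, and replace the other set in any way that gives a marking.
\end{enumerate}
\end{definition}

A plug is a finite certificate that part of $\cM(T)$ can be split off as a simply connected topological summand. The inner plugs guarantee that such a splitting exists, and the outer plugs guarantee that the remaining summand is unique. Our main result is the topological counterpart of the theorem of~\cite{AGK}.

\begin{theorem}\label{T:main}
There is a map $\Mtop$ from marked group trisections to homeomorphism types of closed, connected, oriented topological $4$--manifolds, which agrees with $\cM$ when the marking is empty and which induces a bijection on equivalence classes. In particular, $\cM(T)$ and $\cM(T')$ are homeomorphic if and only if $T$ and $T'$, with their empty markings, are equivalent.

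A marked trisection of $G$ is sent to a manifold with fundamental group $G$. Its Kirby--Siebenmann invariant is one eighth of the sum of the signatures of the inner lattices, modulo $2$.
\end{theorem}

The proof uses summation with only three trisections, one each for $S^2\times S^2$, $K3$ and $-K3$. For example, the nonsmoothable $E_8$--manifold comes from a trisection of $-K3$ with one inner and one outer plug, each having as lattice the sum of $E_8$ and three hyperbolic planes.

The homeomorphism relation was posed as a problem in~\cite{AGK}. For the trivial group it can be read off from Freedman's classification~\cite{Freedman}, since the intersection form is computable from a trisection~\cite{FKSZ}; see also~\cite{LambertCole}. No such classification is available for general groups, and Theorem~\ref{T:main} makes no assumption that $G$ is good in the sense of~\cite{FQ}. The extensions of~\cite{AGK} to knotted surfaces~\cite{BKKLR} and to manifolds with boundary~\cite{CJM} remain in the smooth category. Freedman and Zuddas have considered describing topological manifolds by finite data, and a description and a homeomorphism algorithm for simply connected $4$--manifolds are given in~\cite{Algorithms}.

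The idea that disc embedding needs only local control of the fundamental group is due to Freedman and Quinn~\cite{FQ,Quinn}, and we use it in the form given by Cha and Powell~\cite{ChaPowell}. Lemmas~\ref{L:whitney} and~\ref{L:surgery} below adapt the standard proofs of the sphere embedding and $h$--cobordism theorems. The device of adding a summand with the opposite form is from \cite[Section~10.3]{FQ}.

One consequence does not mention trisections:

\begin{corollary}
There is an algorithm which takes two closed, connected, oriented, triangulated $4$--manifolds, and halts if and only if they are orientation preservingly homeomorphic.
\end{corollary}

\begin{proof}
Compute a trisection of each~\cite{BHRT}. Marked trisections can be enumerated. Indeed, a division is certified by three isomorphisms to a standard pair, and these also give the lattices. The map $G(Q_j)\to G(Q_{j+1})$ is certified to be trivial by writing each generator of $\pi_1(Q_j)$ as a product of three elements of $\pi_1(Q_{j+1})$ lying in $N_1$, $N_2$ and $N_3$. Isomorphisms and moves can be enumerated too. Search for an equivalence and apply Theorem~\ref{T:main}.
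\end{proof}

By Markov's theorem~\cite{Markov}, this cannot be improved to a decision procedure. Two possible simplifications of Theorem~\ref{T:main} are left open. We do not know whether one trivial homomorphism would suffice in the definition of a plug; this is close to the $\pi_1$--null embedding problem, which \cite[Chapter~6]{FQ} solves only up to $s$--cobordism. Also, our equivalences between unmarked trisections pass through marked ones, and we do not know of local moves that avoid this.

We prepare for the proof with four lemmas. For a $4$--manifold $W$, let $\Lambda(W)$ be $H_2(W;\Z)$ modulo the radical of the intersection form. A \emph{region} in a closed smooth $4$--manifold is a compact, connected, smooth submanifold of codimension zero with connected nonempty boundary. Define plugs $U_0\subset U_1\subset U_2$ and markings of a smooth manifold as in Definition~\ref{D:plug}, using regions with disjoint boundaries, $\pi_1(U)$ and $\Lambda(U)$ in place of sides, $G(Q)$ and $\Lambda(Q)$.

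\begin{lemma}\label{L:dictionary}
A marking of $T$ determines a marking of $\cM(T)$, up to diffeomorphism. Every marked smooth closed connected $4$--manifold arises in this way. Two marked trisections are related by stabilization and replugging if there is a diffeomorphism between their manifolds that matches the inner plugs, or one that matches the outer plugs.
\end{lemma}

\begin{proof}
Let $J$ be an interval. The $3$--manifold defined by a standard pair bounds a $4$--dimensional $1$--handlebody, namely the boundary connected sum of the $P_e\times[0,1]\times J$ and of $1$--handlebodies bounded by the $H_v\cup H_v'$. The $3$--dimensional handlebodies $P_e\times\{1/2\}\times J$ cut this sector into $1$--handlebodies, one for each vertex. These pieces are the model sectors of relative trisections~\cite{GayKirby,Castro}.

Call the surfaces $P_e\times\{1/2\}$ in either handlebody of the standard pair its \emph{pages}. They are incompressible, and they cut the handlebody into compression bodies over the pieces of $\Sigma$. By the uniqueness of maximal compression bodies~\cite{Bonahon}, they are determined up to isotopy by the kernel and the curves. So, given a division, we can glue three such sectors so that the pages match. The result is $\cM(T)$, cut into relative trisections by disjoint hypersurfaces $Y_e$. Each $Y_e$ carries an open book with binding $c_e$ and page $P_e$.

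To see that this is well defined, consider a diffeomorphism of central surfaces preserving the kernels and the curves. It extends over the three handlebodies, preserving pages. The kernel of $\pi_1\partial(P_e\times J)\to\pi_1(P_e\times J)$ is also the kernel of the map to the fundamental group of the boundary of the sector. Hence it is preserved, and the diffeomorphism extends over each $P_e\times J$. It then extends over the remaining pieces by Laudenbach and Po\'enaru~\cite{LP}.

A side $Q$ of $c_e$ corresponds to a region $U$ bounded by $Y_e$. The part of the $i$th handlebody lying in $U$ is a compression body over $Q$, and its fundamental group injects into $S/N_i$. So this group is $R/(N_i\cap R)$. Up to homotopy, $U$ is obtained from the union of these three compression bodies by attaching cells of dimension at least three. Therefore $\pi_1(U)=G(Q)$, and $H_2(U)$ is generated by cycles associated to the triples $(x_1,x_2,x_3)$ in the definition of $\Lambda(Q)$. As in~\cite{FKSZ}, two such cycles can be displaced so that they meet only in one parallel copy of $Q$, with intersection number $x_1\cdot y_2$ up to a universal sign. Thus markings correspond to markings.

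For the rest we use the existence and uniqueness theorem for relative trisections, due to Gay and Kirby \cite[Section~6]{GayKirby} and, for disconnected boundary, to Castro~\cite{Castro}. It says that a compact connected smooth $4$--manifold with an open book on each boundary component has a relative trisection inducing these open books, and that any two such become isotopic rel boundary after interior stabilizations. Relative trisections can be glued along matching open books~\cite{Castro,CO}.

Given a marked manifold, choose any open books with connected binding on its hypersurfaces. Trisect the complementary pieces, stabilize each once, and glue. The bindings form a division, and this realizes the marking.

Suppose two marked trisections of $M$ have the same outer plugs, with the same open books on their boundaries. Apply uniqueness to the pieces of $M$ cut out by the outer hypersurfaces, placing the stabilizations off the inner curves. We obtain one trisection with one outer set and two inner sets, which is a replugging. The same argument works with inner and outer exchanged.

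Finally, suppose the outer plugs agree but their open books do not. Realize the first marked manifold again, with its original open books on the inner hypersurfaces and those of the second trisection on the outer ones. The previous paragraph relates this third trisection to each of the other two. The case of equal inner plugs is symmetric.
\end{proof}

We may therefore speak of the equivalence class of a marked smooth manifold. This class is unchanged if we replace one of the two sets of plugs, or take a connected sum with a smooth simply connected spin manifold in the core of an inner plug.

The next two lemmas take place in topological $4$--manifolds. We use the usual operations on generically immersed surfaces~\cite{FQ,DET}. \emph{Duals} for a collection of surfaces are framed immersed spheres, each meeting its own surface in one point and missing the others. Deleting surfaces that have duals does not change the fundamental group. We quote two results.

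The first is the geometric Casson lemma \cite[Section~1.5]{FQ}, \cite[Chapter~15]{DET}. Intersections between two collections of immersed surfaces that are paired by Whitney discs can be removed by regular homotopies, at the cost of new intersections within each collection.

The second is the disc embedding theorem for capped gropes \cite[Theorem~3.4]{ChaPowell}. Let $\Gamma$ be a properly immersed union of disc-like capped gropes of height at least $1.5$ in a $4$--manifold $V$, attached to $\partial V$. Let $\Gamma^1$ be its first stage and $\nu\Gamma$ a neighborhood of $\Gamma$. If $\pi_1(\nu\Gamma\setminus\Gamma^1)\to\pi_1(V\setminus\Gamma^1)$ has good image for every base point, then the framed boundary of $\Gamma$ bounds disjoint flat discs in $V$. We need only the case of trivial image.

\begin{lemma}\label{L:whitney}
Let $W\subset W'$ be connected topological $4$--manifolds, with $W$ open in $W'$ and $\pi_1(W)\to\pi_1(W')$ trivial. Let $F$ be a finite union of immersed spheres in $W$, with duals in $W$. Suppose some double points of $F$ are arranged in pairs, each having an immersed Whitney disc in $W$. Then these pairs have disjoint, flat, framed Whitney discs in $W'$ whose interiors miss $F$.
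\end{lemma}

\begin{proof}
We build a capped grope of height two in $W$. Frame the Whitney discs $d_k$ by boundary twisting, and make their interiors disjoint from $F$ by tubing into the duals. Let $R_k$ be a small Clifford torus at one corner of $d_k$. These tori are disjoint, embedded and framed. The torus $R_k$ meets $d_k$ once and misses the other discs.

The group $\pi_1(R_k)$ maps trivially to $\pi_1(W\setminus F)=\pi_1(W)$. So $R_k$ lifts to the universal cover of $W\setminus F$, where it is homologous to a sphere by the Hurewicz theorem. The resulting spheres can be framed, and they have the same equivariant intersection numbers with the discs as the tori do. By the geometric Casson lemma we may assume they are duals for the $d_k$ in $W\setminus F$.

Now shrink the $R_k$ so that they miss these duals, and remove all intersections and self-intersections of the $d_k$ by tubing into parallel copies of the $R_k$. This gives disjoint embedded framed surfaces, with union $\Gamma^1$, whose fundamental groups map trivially to $\pi_1(W)$. Tube the duals of $F$ into the new duals to make them miss $\Gamma^1$. Then $F\cup\Gamma^1$ has duals.

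Choose a symplectic basis of curves on $\Gamma^1$. Each curve bounds an immersed disc in $W$, which we frame and make disjoint from $F\cup\Gamma^1$ as before. For a dual pair of curves $x,y$, the normal circle bundle of $\Gamma^1$ over a parallel copy of $y$ is a framed torus. It meets the disc on $x$ once and misses the other discs. These tori are disjoint if their radii are distinct, they can be taken arbitrarily thin, and their fundamental groups map trivially to $\pi_1(W)$. So the preceding two paragraphs apply again, with $F\cup\Gamma^1$ in place of $F$. They give a disjointly embedded second stage, and duals for the union of $F$ and both stages. A symplectic basis of the second stage then bounds framed immersed discs in $W$ with interiors missing this union. These are the caps of $\Gamma$.

Let $V$ be the exterior of $F$ in $W'$. Since $F\cup\Gamma^1$ has duals, the map
\[
\pi_1(W\setminus(F\cup\Gamma^1))\to\pi_1(W'\setminus(F\cup\Gamma^1))
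\]
is the trivial map $\pi_1(W)\to\pi_1(W')$. The disc embedding theorem for capped gropes now gives the required discs.
\end{proof}

A \emph{hyperbolic system} of size $n$ consists of flat framed spheres $A_1,A_1^*,\ldots,A_n,A_n^*$, disjoint except that $A_i$ meets $A_i^*$ transversely once. A neighborhood of each pair is a punctured $S^2\times S^2$. To \emph{remove} the system is to replace these neighborhoods by balls. The result is that of surgery on the $A_i$, and also that of surgery on the $A_i^*$.

\begin{lemma}\label{L:surgery}
Let $W_0\subset W_1\subset W_2$ be connected open subsets of a topological $4$--manifold, with both inclusions trivial on $\pi_1$. Suppose $\Lambda(W_0)$ is a sum of $n$ hyperbolic planes.
\begin{enumerate}
\item[(a)] $W_2$ contains a hyperbolic system of size $n$.
\item[(b)] Given two hyperbolic systems of size $n$ in $W_0$, the results of removing them from $W_2$ are homeomorphic by a homeomorphism that is the identity outside a compact set.
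\end{enumerate}
\end{lemma}

\begin{proof}
Fix a lift of $W_0$ to the universal cover of $W_1$. Its translates are disjoint. Hence classes in $H_2(W_0)$ determine elements of $\pi_2(W_1)$ whose $\Z[\pi_1W_1]$--valued intersection numbers equal their integer intersection numbers.

For (a), represent a hyperbolic basis in this way by a union $F$ of immersed spheres in $W_1$. Each sphere has equivariant square zero. Since $W_1$ is oriented, cusp homotopies make each sphere framed, with vanishing self-intersection number. Copies of the same spheres, with the members of each hyperbolic pair exchanged, are algebraically dual to $F$. The geometric Casson lemma turns them into duals. Apart from one point for each hyperbolic pair, the double points of $F$ are paired by Whitney discs in $W_1$. Apply Lemma~\ref{L:whitney} and perform the Whitney moves.

For (b), call the systems $A_i,A_i^*$ and $B_i,B_i^*$. Each is a basis of $\Lambda(W_0)$. Joining the neighborhoods of the second system by arcs gives a punctured $\#^nS^2\times S^2$ in $W_0$. Every isometry of its form is induced by a homeomorphism fixing its boundary~\cite{Freedman}. So, without changing the result of removal, we may assume that $B_i=A_i^*$ in $\Lambda(W_0)$. Write $A$, $A^*$, $B$, $B^*$ for the unions, and put them in general position. Then $A_i\cdot B_j=\delta_{ij}$ and $A_i^*\cdot B_j=0$, equivariantly in $W_1$.

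Pair the points of $A^*\cap B$ by framed immersed Whitney discs in $W_1$. Make their interiors miss $B$ by tubing into $B^*$. Push their intersections with $A$ off across the boundary arcs on $B$, by finger moves of $A$. This changes $A$ by an isotopy and creates only cancelling intersections with $B$. Whitney moves on $A^*$ now give duals for $A$ that miss $B$. Tubing $B^*$ into these gives duals for $B$ that miss $A$.

So Lemma~\ref{L:whitney} applies to $F=A\cup B$. After a further isotopy of $A$ in $W_2$, the spheres $A_i,B_i$ form a hyperbolic system. Thus surgery on $A$ and surgery on $B$ give the same result.
\end{proof}

A \emph{summand} of a smooth $4$--manifold is a compact, simply connected topological submanifold of codimension zero, with even intersection form, bounded by a bicollared $3$--sphere. Let $\cC$ be a finite set of disjoint summands in a closed connected smooth $4$--manifold $M$. Collapsing each to a point gives a topological manifold $M/\cC$.

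Each summand $C$ has arbitrarily small neighborhoods that are regions: smooth the collar coordinate, and take a component of a regular level set that separates the two ends of the collar. Choose six nested such regions, with a level sphere of the collar between each two successive boundaries. Each inclusion factors through a simply connected set, and each region has lattice $H_2(C)$. So they form an inner and an outer plug. Doing this for every member of $\cC$ gives a marking of $M$. Write $[M,\cC]$ for its equivalence class. It has the following properties.
\begin{enumerate}
\item[(i)] It is independent of the choices. Indeed, inner plugs chosen close enough to the summands can be used with either of two given outer sets.
\item[(ii)] Let $C'$ be a summand whose boundary misses the members of $\cC$, and suppose that $H_2(C')$ is the sum of the $H_2(C)$ for the members $C\subset\inte C'$. Then replacing those members by $C'$ does not change the class. To see this, replug first the outer set and then the inner set.
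\item[(iii)] Connected sum with a smooth simply connected spin manifold, at an interior point of a summand, does not change the class.
\end{enumerate}

A \emph{smooth model} of a topological $4$--manifold $X$ is a smooth manifold $M$, with a finite set $\cC$ of disjoint summands and a map $q\colon M\to X$ that induces a homeomorphism $M/\cC\to X$. The images of the summands are the \emph{exceptional points}. Two models \emph{agree} over an open set if its two preimages are diffeomorphic by a map that commutes with the projections to $X$.

\begin{lemma}\label{L:local}
Let $X$ be closed and connected, and let $B\subset X$ be a $4$--ball with bicollared boundary. If two smooth models $(M,\cC)$ and $(M',\cC')$ of $X$ agree over a neighborhood of $X\setminus\inte B$, then $[M,\cC]=[M',\cC']$.
\end{lemma}

\begin{proof}
Shrink $B$ slightly and choose a smaller concentric ball $B_0$. We can arrange that the models agree over a neighborhood of $X\setminus\inte B_0$, and that $B\setminus\inte B_0$ contains no exceptional points. Put $Z=\inte B\setminus B_0$. This is a smooth manifold homeomorphic to $S^3\times\mathbb R$, contained in both $M$ and $M'$. By (ii), we may replace the summands lying over $B$ by the full preimages $C$ and $C'$ of $B$. Outside these, the two manifolds and their summands are identified.

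Choose a connected smooth hypersurface in $Z$ separating its ends. It bounds regions $K\subset\inte C$ and $K'\subset\inte C'$. The interiors of $C$ and $C'$ are simply connected with even forms, so they are spin. Both induce the unique spin structure on $Z$.

Choose disjoint circles in $Z\cap\inte K$ that normally generate $\pi_1(K\cap Z)$, and surger them in both manifolds, using the framings over which the spin structure extends. The circles are null-homotopic in $Z$, so this amounts to connected sum with copies of $S^2\times S^2$ inside $Z$. By (iii), neither class changes. Now $K$ and $K'$ are simply connected spin manifolds with the same spin boundary.

By Rochlin's theorem, the signature of $K\cup-K'$ is divisible by $16$. We make it zero by adding copies of $\pm K3$ to $K$. Two simply connected smooth spin $4$--manifolds with the same spin boundary, whose union has signature zero, become diffeomorphic rel boundary after connected sums with copies of $S^2\times S^2$ \cite[Theorem~2]{Kreck}. Again (iii) shows that these sums do not change the classes. Extending the diffeomorphism by the identity gives a diffeomorphism of the closed manifolds that matches all the summands.
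\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For an even unimodular lattice $\Lambda$, let $E_\Lambda$ be the closed simply connected topological $4$--manifold with that intersection form. It is unique up to homeomorphism, and its Kirby--Siebenmann invariant is $\sigma(\Lambda)/8$ modulo $2$~\cite{Freedman,FQ}. If $\Lambda$ has rank $n$, then $E_\Lambda\#-E_\Lambda$ is homeomorphic to $\#^nS^2\times S^2$.

We first define $\Mtop$. By Lemma~\ref{L:dictionary}, a marked trisection gives a marked smooth manifold $M$. For each inner plug $U_0\subset U_1\subset U_2$, with lattice $\Lambda$ of rank $n$, take the connected sum with $-E_\Lambda$ at an interior point of $U_0$. The manifolds $W_j=(\inte U_j)\#-E_\Lambda$ satisfy the hypotheses of Lemma~\ref{L:surgery}, so $W_2$ contains a hyperbolic system of size $n$. Remove one such system for each inner plug, and call the resulting closed manifold $X$.

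Consider an outer plug $U_0'\subset U_1'\subset U_2'$ with lattice $\Lambda'$. By the rank conditions, $\Lambda'$ is the orthogonal sum of the lattices of the inner plugs that it contains. So the connected sums made inside $U_0'$ amount to one connected sum with $-E_{\Lambda'}$. The systems removed there together form a hyperbolic system of size $\rank\Lambda'$ in $(\inte U_0')\#-E_{\Lambda'}$. By Lemma~\ref{L:surgery}(b), the homeomorphism type of $X$ therefore depends only on $M$ and its outer plugs. We define this type to be the value of $\Mtop$.

Replugging the inner set does not change $X$, by what was just shown. Replugging the outer set does not change $X$ either, because $X$ was constructed from the inner set alone. Stabilization does not change the marked manifold. Summation with $Y$ adds $Y\#-Y$ to the manifold in which we remove spheres. This is homeomorphic to a sum of copies of $S^2\times S^2$, whose standard hyperbolic system we add to the one already chosen. Hence $\Mtop$ is constant on equivalence classes.

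The construction gives $X=\cM(T)$ for the empty marking. It preserves the fundamental group, and additivity of the Kirby--Siebenmann invariant gives the stated formula. Moreover
\[
\Mtop[M,\cC]=M/\cC ,
\]
because for each $C\in\cC$ we may choose the hyperbolic system inside $C\#-E_{H_2(C)}$, which is a punctured sum of copies of $S^2\times S^2$.

Next we use stable smoothing \cite[Section~8.6]{FQ}: a compact connected topological $4$--manifold with vanishing Kirby--Siebenmann invariant becomes smoothable, extending the smooth structure on its boundary, after connected sum with finitely many copies of $S^2\times S^2$. The invariant can always be made to vanish by a connected sum with the $E_8$--manifold. Thus every closed connected $X$ has a smooth model, and $\Mtop$ is surjective.

For injectivity, we first show that every equivalence class has the form $[M,\cC]$. Start with a marked manifold, and let $U_0\subset U_1\subset U_2$ be an inner plug with lattice $\Lambda$ of rank $n$. By summation, add $n$ copies of $S^2\times S^2$ in its core. The enlarged $U_2$ is homeomorphic rel boundary to $(U_2\#-E_\Lambda)\#E_\Lambda$. By Lemma~\ref{L:surgery}(a), its interior contains $n$ punctured copies of $S^2\times S^2$ and a punctured $E_\Lambda$, all disjoint. These summands have total rank $3n$, which is the rank of the enlarged plug. Do this for every inner plug, and let $\cC$ be the resulting set of summands. Replace the inner set by plugs close to $\cC$, and then do the same for the outer set. This gives $[M,\cC]$.

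It remains to show that any two smooth models $(M,\cC)$ and $(M',\cC')$ of the same closed connected $X$ define the same class. Cover $X$ by compact sets $D_1,\ldots,D_r$, with each $D_j$ in the interior of a ball $B_j$ with bicollared boundary. Put $F_j=D_1\cup\cdots\cup D_j$ and $F_0=\emptyset$. We construct models $M_0=M,M_1,\ldots,M_r$ such that $M_j$ agrees with $M'$ over a neighborhood of $F_j$, and with $M_{j-1}$ over a neighborhood of $X\setminus\inte B_j$.

Suppose $M_{j-1}$ has been constructed. The closed sets $X\setminus\inte B_j$ and $F_j$ meet only in points of $F_{j-1}$. So they have open neighborhoods $O$ and $O'$ such that $M_{j-1}$ and $M'$ agree over $O\cap O'$. Glue the part of $M_{j-1}$ over $O$ to the part of $M'$ over $O'$. This gives a smooth model of $O\cup O'$.

Choose a continuous function on $X$ that is $0$ near $(X\setminus\inte B_j)\cup F_j$ and $1$ near $X\setminus(O\cup O')$. We can take it to be locally constant near the exceptional points of the glued model, and smooth elsewhere on $O\cup O'$. Let $E$ be the set where it is at least a suitable regular value in $(0,1)$. Then $E$ is a compact submanifold of $\inte B_j\setminus F_j$ whose interior contains $X\setminus(O\cup O')$. Its boundary is a smooth hypersurface of the glued model and misses the exceptional points.

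Apply stable smoothing to each of the finitely many components of $E$, first adding the $E_8$--manifold where necessary. This gives a smooth model of $E$ extending the given smooth structure on $\partial E$. Attach it to the part of the glued model lying over $X\setminus\inte E$. The result is $M_j$.

By Lemma~\ref{L:local}, the models $M_{j-1}$ and $M_j$ define the same class. Since $F_r=X$, the last model agrees with $M'$ everywhere. Hence $[M,\cC]=[M',\cC']$, and $\Mtop$ is injective on equivalence classes.
\end{proof}

\end{document}
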